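\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{example}[subsection]{Example}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\clK}{clKdim}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ov}{\overline}

\begin{document}
\title{Structure algebras of arbitrary finite left semi-braces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Yang-Baxter equation, semi-brace, monoid algebra, Gelfand-Kirillov dimension, prime algebra; MSC Codes: 16T25, 16S36, 16P90 and 20M25}

\begin{abstract}
Let $B$ be a finite left semi-brace, $G$ its group component and $KM(B)$ its structure algebra over a field $K$. Under a hypothesis equivalent to the Yang-Baxter equation for the associated map $r_B$, Jespers and Van Antwerpen proved that $KM(B)$ is a Noetherian PI-algebra with the same Gelfand-Kirillov dimension as $KM(G)$. We remove the hypothesis and determine the dimension in all cases. The algebra $KM(B)$ is always a finite module over an affine central subalgebra, and its Gelfand-Kirillov dimension is the largest number of conjugacy classes in an explicit family of sections of $G$. We also determine when $M(B)$ is cancellative and when $KM(B)$ is prime or a domain. This yields finite left non-degenerate non-involutive solutions with a prime structure algebra, and so answers a question of Colazzo, Jespers, Kubat and Van Antwerpen.
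\end{abstract}

\maketitle

\section{Introduction}

A map $r:X\times X\longrightarrow X\times X$ is a set-theoretic solution of the Yang-Baxter equation if
$$(r\times \textup{id})(\textup{id}\times r)(r\times \textup{id})=(\textup{id}\times r)(r\times \textup{id})(\textup{id}\times r).$$
Write $r(x,y)=(\lambda_x(y),\rho_y(x))$. One calls $r$ left non-degenerate if all $\lambda_x$ are bijective, non-degenerate if all $\rho_y$ are bijective too, and involutive if $r^2=\textup{id}$. Whether or not it is a solution, $r$ defines the structure monoid
$$M(X,r)=\langle X\mid x*y=\lambda_x(y)*\rho_y(x)\text{ for } x,y\in X\rangle$$
and, over a field $K$, the structure algebra $KM(X,r)$.

For finite involutive non-degenerate solutions this algebra is a Noetherian PI domain, by a theorem of Gateva-Ivanova and Van den Bergh \cite{GIVdB}. Following work of Lebed and Vendramin \cite{LV}, Jespers, Kubat and Van Antwerpen \cite{JKVA} proved that it is Noetherian and PI for all finite bijective non-degenerate solutions, and they expressed its Gelfand-Kirillov dimension through the orbits of subsolutions of the derived solution. For finite left non-degenerate solutions the algebra is left Noetherian and PI, and there is a similar dimension formula. This is due to Colazzo, Jespers, Kubat and Van Antwerpen \cite{CJKVA}, building on \cite{CJVAV}.

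Braces \cite{Rump} and skew braces \cite{GV} give non-degenerate solutions. Degenerate ones come from left semi-braces, introduced by Catino, Colazzo and Stefanelli \cite{CCS} in the left cancellative case and by Jespers and Van Antwerpen \cite{JVA} in general. In additive notation, a left semi-brace consists of a semigroup $(B,+)$, not necessarily commutative, and a group $(B,\circ)$, with identity $0$ and inverses $\ov a$, such that
$$a\circ(b+c)=a\circ b+a\circ(\ov a+c).$$
Its associated map $r_B$ is given by $\lambda_a(b)=a\circ(\ov a+b)$ and $\rho_b(a)=\ov{(\ov a+b)}\circ b$, and one puts $M(B)=M(B,r_B)$. If $B$ is finite then $G=0+B+0$ is a skew left brace, which we call the group component of $B$. The main theorem of \cite{JVA} (Theorem~5.8) assumes that $B$ is finite and that $\rho:(B,\circ)\longrightarrow \textup{Map}(B,B)$ is an anti-homomorphism. It states that $KM(B)$ is then Noetherian and PI, that $\GK KM(B)=\GK KM(G)\leq |G|$, and that the bound is attained by left braces. Wang \cite{Wang} recently showed that the hypothesis on $\rho$ holds exactly when $r_B$ is a solution. So none of the above results on structure algebras applies to the remaining left semi-braces.

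In this paper we treat all finite left semi-braces. We first prove that $KM(B)$ is always a finite module over an affine central subalgebra, and hence Noetherian and PI. The equality of dimensions, on the other hand, does not survive: one can have $\GK KM(B)=1$ while $\GK KM(G)=|G|$ is arbitrarily large. To state what replaces it, put $\gamma(b)=0+b+0$ and let $E$ be the set of idempotents of $(B,+)$. Call a subgroup $H$ of $(G,+)$ admissible if it contains all the elements
$$\gamma(a\circ e)-\gamma(a),\qquad a\in\gamma^{-1}(H),\ e\in E,$$
and let $N_H$ be their normal closure in $H$. Our main result, Theorem~\ref{main}, says that
$$\GK KM(B)=\max\{k(H/N_H)\mid H\text{ admissible}\},$$
where $k(Q)$ is the number of conjugacy classes of a group $Q$. It follows that the dimension is $|G|$ if and only if $r_B$ is a solution and $(G,+)$ is abelian. In all other cases it is at most $\frac58|G|$, and it is at most $\frac12|G|$ if $r_B$ is not a solution. Both bounds are attained.

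In the last section we describe $M(B)$ explicitly when $r_B$ is a solution, and we decide for every finite $B$ whether $KM(B)$ is prime. In \cite{CJKVA} it is shown that a finite left non-degenerate solution with prime structure algebra is involutive, provided that a certain finite group $\Omega_\lambda$ is trivial, and it is asked whether this proviso always holds. Example~\ref{primeexample} shows that it does not.

Some of our tools are known for skew braces. Central powers of generators and the embedding in a semidirect product are used in \cite{LV,JKVA}, and for $B=G$ our formula is a form of the one in \cite{JKVA}. The monoid $A$ of Section~3 is the monoid of components of Hurwitz spaces, see \cite{EVW}. That the growth of such monoids is governed by conjugacy classes of subgroups was shown by Seguin \cite{Seguin}. The new difficulty is that $\gamma$ need not be a $1$-cocycle, and then $M(B)$ has relations that are not visible in $A$. We control them by viewing words as paths with labels in $G$ and studying the sums of the labels along closed paths.

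\section{Left semi-braces and labelled paths}

Throughout, $K$ is a field, $B$ is a finite left semi-brace and $M=M(B)$. The set of elements of length $n$ in $M$ is denoted by $M_n$. Since $\lambda_a(b)\circ\rho_b(a)=a\circ b$, the identity map of $B$ extends to a homomorphism $\pi:M\longrightarrow(B,\circ)$.

By \cite[Theorem 2.8 and Corollary 2.9]{JVA} we may identify $(B,+)$ with a semigroup $I\times G\times J$ in which
$$(i,g,j)+(i',g',j')=(i,g+g',j'),\qquad 0=(i_0,0,j_0).$$
Here $g\in G=0+B+0$ corresponds to $(i_0,g,j_0)$. We write $b=(i(b),\gamma(b),j(b))$. Thus $E=\gamma^{-1}(0)$. By \cite[Lemmas 2.12 and 2.13]{JVA}, each $\lambda_a$ is an endomorphism of $(B,+)$ with image in $0+B$, and $\lambda_{a\circ b}=\lambda_a\lambda_b$. None of these facts needs a hypothesis on $\rho$.

For $a\in B$ and $g\in G$ put $a\cdot g=\gamma(\lambda_a(g))$. Every $b\in B$ lies in $E+\gamma(b)+E$, and $\lambda_a(E)\subseteq E$. Hence $\gamma(\lambda_a(b))=a\cdot\gamma(b)$. It follows that $\cdot$ is an action of $(B,\circ)$ on $(G,+)$ by automorphisms.

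\begin{definition}
An edge is a pair $(a,b)\in B\times B$. Its label is
$$\partial(a,b)=a\cdot\gamma(\ov a\circ b)\in G.$$
The edge is horizontal if $i(a)=i(b)$.
\end{definition}

\begin{lemma}\label{labels}
Let $a,b,c\in B$. The following properties hold.
\begin{enumerate}
\item $\partial(c\circ a,c\circ b)=c\cdot\partial(a,b)$ and $\partial(0,b)=\gamma(b)$.
\item $\partial(a,b)=0$ if and only if $b\in a\circ E$.
\item $\partial(a,b+c)=\partial(a,b)+\gamma(c)$.
\item If $(a,b)$ is horizontal then $\partial(a,b)=-\gamma(a)+\gamma(b)$.
\item $a\circ\lambda_{\ov a\circ b}(\ov b\circ c)=(i(a),\gamma(a)+\partial(b,c),j(c))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are immediate, and (3) follows from $\ov a\circ(b+c)=\ov a\circ b+\lambda_{\ov a}(c)$. If $i(a)=i(b)$ then $b=a+(i_0,-\gamma(a)+\gamma(b),j(b))$. So (4) follows from (3) and $\partial(a,a)=0$.

For (5) put $x=\ov a\circ b$ and $y=\ov b\circ c$. As $\lambda_x(y)=0+\lambda_x(y)$, we get
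$$a\circ\lambda_x(y)=a+\lambda_a\lambda_x(y)=a+\lambda_b(y).$$
Now $\gamma(\lambda_b(y))=\partial(b,c)$. Moreover, $y=e+y$ for some $e\in E$, so $c=b\circ e+\lambda_b(y)$ and $j(\lambda_b(y))=j(c)$.
\end{proof}

A path of length $n\geq0$ is a sequence $p=(a_0,\dots,a_n)$ of elements of $B$, called its vertices. Its $k$-th edge is $(a_{k-1},a_k)$, and it represents the element
$$[p]=(\ov{a_0}\circ a_1)*\dots*(\ov{a_{n-1}}\circ a_n)\in M.$$
If $q$ starts where $p$ ends, then $pq$ denotes the concatenation, and $[pq]=[p]*[q]$. A path is horizontal if all its edges are. For $S\subseteq G$, it is an $S$-path if all its labels lie in $S$. A \emph{loop} will always be a path from $0$ to $0$.

Paths $p$ and $q$ with the same initial vertex are called equivalent if $[p]=[q]$. Each word over $B$ comes from exactly one path with a given initial vertex. By Lemma~\ref{labels}(5), applying $r_B$ to the letters in positions $k$ and $k+1$ amounts to replacing $a_k$ by
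\begin{equation}\label{move}
\bigl(i(a_{k-1}),\ \gamma(a_{k-1})+\partial(a_k,a_{k+1}),\ j(a_{k+1})\bigr).
\end{equation}
We call this the \emph{move at $k$}, for $0<k<n$. Equivalence of paths is thus the equivalence relation generated by the moves. The move at $k$ affects only the edges $k$ and $k+1$. It makes edge $k$ horizontal and gives it the old label of edge $k+1$. If both edges were horizontal then they remain so, and their labels change by the rule
\begin{equation}\label{hurwitz}
(g,h)\longmapsto(h,-h+g+h).
\end{equation}

\begin{lemma}\label{slide}
The following properties hold.
\begin{enumerate}
\item If $\partial(b,c)=\partial(b',c)$ then $(a,b,c)$ and $(a,b',c)$ are equivalent. In particular, one may freely change the third coordinate of an inner vertex that is followed by a horizontal edge.
\item Suppose $i(a)=i(c)$. Every path from $a$ to $c$ is equivalent to a horizontal one. Two paths from $a$ to $c$ of the same length are equivalent if their labels agree, except possibly for the first.
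\end{enumerate}
\end{lemma}

\begin{proof}
The two paths in (1) have the same image under the move at $1$. For (2), take a path from $a$ to $c$ with labels $g_1,\dots,g_n$ and apply the moves at $1,\dots,n-1$, in this order. The result is horizontal, and for $0<k<n$ its $k$-th inner vertex has second coordinate $\gamma(a)+g_2+\dots+g_{k+1}$. By (1), its equivalence class depends only on $a,c,g_2,\dots,g_n$.
\end{proof}

\begin{lemma}\label{reverse}
Let $S\subseteq G$. If there is an $S$-path from $a$ to $b$, then there is one from $b$ to $a$.
\end{lemma}

\begin{proof}
Let $c\in B$ and $g\in G$. By Lemma~\ref{labels}(1), exactly $|E|$ edges with label $g$ start at $c$. Also, $\partial(x,c)=g$ if and only if $c+(-g)\in x\circ E$, so exactly $|E|$ such edges end at $c$.

Let $X$ be the set of end points of $S$-paths starting at $b$. The $|X||S||E|$ edges with label in $S$ that start in $X$ also end in $X$. By the count above, no other edge with label in $S$ ends in $X$. As $b\in X$, we get $a\in X$.
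\end{proof}

The next result explains the hypothesis that we are going to remove. The implication from (3) to (2) is due to Wang \cite[Theorem 3.3]{Wang}. It has a short proof in terms of paths, which we include.

\begin{prop}\label{solution}
The following conditions are equivalent.
\begin{enumerate}
\item $\rho$ is an anti-homomorphism.
\item $\gamma(a\circ e)=\gamma(a)$ for all $a\in B$ and $e\in E$.
\item $r_B$ is a solution of the Yang-Baxter equation.
\end{enumerate}
\end{prop}

\begin{proof}
Conditions (1) and (2) are equivalent and imply (3), by \cite[Proposition 2.14 and Theorem 5.1]{JVA}. Assume (3). Then the moves at $1,2,1$ and the moves at $2,1,2$ have the same effect on a path $(0,b,c,0)$. Put $u=\partial(c,0)$ and $b'=(i(b),\gamma(b)+u,j_0)$. Comparing the vertices that take the place of $c$, we find
$$\partial(b,c)+u=u+\partial(b',0).$$
For $b=0$ the right-hand side is $0$, so $\partial(c,0)=-\gamma(c)$ for all $c$. Hence for arbitrary $b$ the right-hand side is $-\gamma(b)$, and $\partial(b,c)=-\gamma(b)+\gamma(c)$. Taking $c=b\circ e$ gives (2).
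\end{proof}

\section{Finiteness over the centre}

In this section we show that the submonoid $C=\pi^{-1}(0)$ of $M$ is commutative and that $KM$ is a finite module over $KC$. Let
$$A=\langle t_g,\ g\in G\mid t_gt_h=t_ht_{-h+g+h}\rangle,$$
a monoid, and let $\sigma:A\longrightarrow(G,+)$ be the homomorphism with $\sigma(t_g)=g$. Since $t_gw=wt_{-\sigma(w)+g+\sigma(w)}$ for $w\in A$, the submonoid $D=\sigma^{-1}(0)$ is central in $A$. For $w=t_{g_1}\cdots t_{g_n}\in D$, let $\zeta(w)\in C$ be the element represented by the horizontal loop
$$(0,\ g_1,\ g_1+g_2,\ \dots,\ g_1+\dots+g_n).$$

\begin{lemma}\label{commutative}
The map $\zeta:D\longrightarrow C$ is a surjective monoid homomorphism. In particular, $C$ is commutative.
\end{lemma}

\begin{proof}
The map is well defined by \eqref{hurwitz}, and it clearly is multiplicative. The elements of $C$ are those represented by loops, so $\zeta$ is surjective by Lemma~\ref{slide}(2).
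\end{proof}

Put $m=2|G|$ and $z_g=\zeta(t_g^m)$ for $g\in G$.

\begin{lemma}\label{normal}
For all $y\in M$ and $g\in G$ we have $y*z_g=z_{\pi(y)\cdot g}*y$.
\end{lemma}

\begin{proof}
Put $u_g=\zeta(t_g^{|G|})$, so that $z_g=u_g*u_g$. We first prove that
\begin{equation}\label{half}
y*u_g=u_{\pi(y)\cdot g}*y\qquad\text{if $y$ has length $n\geq2$.}
\end{equation}
Put $a=\pi(y)$, $h=a\cdot g$ and $j=j(a)$, and write $b^h=(i(b),\gamma(b)+h,j)$ for $b\in B$. Represent $y$ by $p=(0,a_1,\dots,a_n)$, where $a_n=a$. After the moves at $n-1,\dots,1$ we may assume that the first edge is horizontal and that $j(a_k)=j$ for all $k\geq1$. By Lemmas~\ref{labels}(1) and \ref{slide}(2), $y*u_g$ is represented by $p$ followed by the path $(a,a^h,(a^h)^h,\dots,a)$ of length $|G|$.

The moves at $n,\dots,1$ turn any path $(b_0,\dots,b_n,b_n^h)$ into $(b_0,b_0^h,\dots,b_n^h)$. Using this $|G|$ times, we obtain a horizontal path from $0$ to $b=(i_0,0,j)$ with $|G|$ labels equal to $h$, followed by $(b,a_1,\dots,a_n)$. The edge $(b,a_1)$ is horizontal. So, by Lemma~\ref{slide}(1), the third coordinates of all vertices up to and including $b$ may be changed to $j_0$. This proves \eqref{half}.

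Now let $x\in B$ and $h=x\cdot g$. Applying \eqref{half} to $x*u_g$ and then to $u_h*x$, we get
$$x*u_g*u_g=u_h*x*u_g=u_h*u_h*x.$$
Thus the statement holds for the generators of $M$, and hence for all $y$.
\end{proof}

\begin{lemma}\label{divide}
Let $p$ be a path with labels $g_1,\dots,g_n$.
\begin{enumerate}
\item If $p$ starts at $0$ and $g$ occurs at least $m+1$ times among $g_2,\dots,g_n$, then $[p]\in z_g*M$.
\item If $p$ ends at $0$, then $z_{g_1}*\dots*z_{g_n}\in M*[p]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let the edges $k_1<\dots<k_{m+1}$ have label $g$, with $k_1\geq2$. For $l=1,\dots,m+1$ in turn, apply the moves at $k_l-1,\dots,l$. These affect only the edges $l,\dots,k_l$, and they make edge $l$ horizontal with label $g$. In the end the first $m+1$ edges are horizontal with label $g$. By Lemma~\ref{slide}(1) we may change the third coordinates of the first $m$ inner vertices to $j_0$. The first $m$ edges then represent $z_g$.

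(2) Let $x\in B$ and $h=\partial(\ov x,0)$. By Lemma~\ref{slide}(1), the last inner vertex of the loop defining $z_h$ may be replaced by $\ov x$. Hence $z_h\in M*x$.

We proceed by induction on $n$, the case $n=0$ being trivial. Write $p=(a_0,a_1)q$ and $x=\ov{a_0}\circ a_1$. Then $h=\partial(\ov x,0)=\ov{a_1}\cdot g_1$ and $\pi([q])=\ov{a_1}$. By induction and Lemma~\ref{normal},
$$z_{g_2}*\dots*z_{g_n}*z_{g_1}\in M*[q]*z_{g_1}=M*z_h*[q]\subseteq M*x*[q]=M*[p].$$
As the elements $z_g$ commute, the result follows.
\end{proof}

\begin{theorem}\label{centre}
Let $B$ be a finite left semi-brace. The commutative algebra $KC$ is affine, and $KM(B)$ is a finite left and right $KC$-module. Moreover, $KM(B)$ is a finite module over an affine central subalgebra.
\end{theorem}

\begin{proof}
Let $Z\subseteq C$ be the submonoid generated by the $z_g$, and let $Y$ be the finite set of elements of $M$ of length at most $m|G|+1$. By Lemma~\ref{divide}(1), every element outside $Y$ lies in some $z_g*M$. So $M=Z*Y$ by induction on the length, and $M=Y*Z$ by Lemma~\ref{normal}. Also $C=Z*(Y\cap C)$. This proves the first statement.

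The finite group $(B,\circ)$ acts on the polynomial algebra $R=K[\xi_g\mid g\in G]$ by $a\cdot\xi_g=\xi_{a\cdot g}$. By Noether's theorem the algebra of invariants $R^B$ is affine and $R$ is a finite module over it. The map $\xi_g\mapsto z_g$ sends $R$ onto $KZ$, and by Lemma~\ref{normal} it sends $R^B$ into the centre of $KM$.
\end{proof}

Finiteness of $B$ cannot be omitted: for infinite $B$, the quotient of $KM$ by the ideal generated by $M_2$ is not Noetherian. Nor does the theorem extend to the generalized left semi-braces of \cite{CCS2}, in which $(B,\circ)$ is only a completely regular semigroup. Indeed, the operations $a\circ b=a$ and $a+b=b$ give $r_B=\textup{id}$, and thus a free monoid.

\section{The Gelfand-Kirillov dimension}

In this section, subgroups and conjugacy classes in $G$ always refer to $(G,+)$.

\begin{definition}
A subgroup $H$ of $G$ is admissible if $\gamma(a\circ e)\in H$ for all $a\in\gamma^{-1}(H)$ and $e\in E$. In this case $N_H$ is the smallest normal subgroup of $H$ containing $\gamma(a\circ e)-\gamma(a)$ for all such $a$ and $e$. We put
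$$d(B)=\max\{k(H/N_H)\mid H\text{ admissible}\}.$$
\end{definition}

The group $G$ itself is admissible. By Proposition~\ref{solution}, $r_B$ is a solution if and only if $N_G=0$, and then every subgroup $H$ is admissible with $N_H=0$.

We begin with the lower bound.

\begin{lemma}\label{lower}
Let $H$ be admissible, $X=\gamma^{-1}(H)$ and $k=k(H/N_H)$.
\begin{enumerate}
\item If $a,b\in X$ then $\partial(a,b)\in H$ and $\partial(a,b)\equiv-\gamma(a)+\gamma(b)$ modulo $N_H$.
\item If a path has all its vertices in $X$, then so does every equivalent path. Modulo $N_H$, the two paths have the same number of labels in each conjugacy class of $H/N_H$.
\item $|M_n|\geq\binom{n+k-1}{k-1}$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\in X$, $b\in B$ and $u=\partial(a,b)$. By Lemma~\ref{labels}, $b+(-u)\in a\circ E$, and so $\gamma(b)-u\in N_H+\gamma(a)$. Thus $b\in X$ if and only if $u\in H$, and (1) holds. In particular, an $H$-path that starts in $X$ stays in $X$. By Lemma~\ref{reverse}, an $H$-path that ends in $X$ also starts in $X$.

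Suppose a move turns $(a,b,c)$ into $(a,b',c)$, where $a,c\in X$. By the above and \eqref{move},
$$b\in X\iff\partial(b,c)\in H\iff b'\in X.$$
If these conditions hold then, by (1), the move preserves the sum of the two labels modulo $N_H$. So, modulo $N_H$, the labels change according to \eqref{hurwitz}. This proves (2). Part (3) follows, since every sequence in $H$ is the sequence of labels of a horizontal path in $X$ starting at $0$.
\end{proof}

For the upper bound we study the faces of $C$. A face is a submonoid $F$ of $C$ such that $x,y\in C$ and $x*y\in F$ imply $x,y\in F$. Its rank $\rk F$ is the dimension of the $\mathbb{Q}$-space of homomorphisms $F\longrightarrow(\mathbb{Q},+)$. In the next three statements we fix a face $F\neq\{1\}$, we put
$$S=\{g\in G\mid z_g\in F\},$$
and we let $H$ be the subgroup generated by $S$.

\begin{lemma}\label{face}
A loop $p$ satisfies $[p]\in F$ if and only if it is an $S$-path. Furthermore, $S$ is non-empty and invariant under conjugation by $H$.
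\end{lemma}

\begin{proof}
If $p$ is an $S$-path then, by Lemma~\ref{divide}(2), $y*[p]\in F$ for some $y\in M$. Applying $\pi$ shows that $y\in C$, so $[p]\in F$. Conversely, let $[p]\in F$ and let $g$ be a label of $p$. By Lemma~\ref{divide}(1), $[p]^{m+2}=z_g*y$, again with $y\in C$. Hence $g\in S$. In particular $S\neq\emptyset$.

For $g,h\in S$, apply the move at $m$ to the horizontal loop defining $\zeta(t_g^mt_h^m)\in F$. This creates the label $-h+g+h$, which therefore lies in $S$.
\end{proof}

The following lemma is the key step. It shows that the sum of the labels of a loop, although it need not be zero, gives a symmetry of every homomorphism on $F$.

\begin{lemma}\label{period}
Let $\varphi:F\longrightarrow(\mathbb{Q},+)$ be a homomorphism, and put $f(g)=\varphi(z_g)/m$ for $g\in S$.
\begin{enumerate}
\item The function $f$ is invariant under conjugation by $H$. If $g_1,\dots,g_n\in S$ have sum $0$, then $\varphi(\zeta(t_{g_1}\cdots t_{g_n}))=f(g_1)+\dots+f(g_n)$. In particular, $f$ determines $\varphi$.
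\item The set
$$T=\{u\in H\mid u+S=S\text{ and }f(u+g)=f(g)\text{ for all }g\in S\}$$
is a normal subgroup of $H$. It contains $g_1+\dots+g_n$ whenever $g_1,\dots,g_n\in S$ are the labels of a loop.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A_S$ be the submonoid of $A$ generated by the $t_g$ with $g\in S$. Let $U$ be its localization at the central element $c=\prod_{g\in S}t_g^m$. Each generator divides $c$, so $U$ is a group. The map $\sigma$ induces an epimorphism $U\longrightarrow H$. Its kernel $U_0$ consists of the fractions $wc^{-l}$ with $w\in A_S\cap D$, and hence is central.

By Lemma~\ref{face}, $\zeta(A_S\cap D)\subseteq F$, so $\varphi\zeta$ induces a homomorphism $\psi:U_0\longrightarrow\mathbb{Q}$. As $U_0$ is central of index $|H|$, the map $u\mapsto u^{|H|}$ is the transfer $U\longrightarrow U_0$, and so it is a homomorphism. Therefore $u\mapsto\psi(u^{|H|})/|H|$ is a homomorphism on $U$ that extends $\psi$. It sends $t_g$ to $f(g)$. This gives the stated formula, and the relations $t_gt_h=t_ht_{-h+g+h}$ give the invariance. Finally, $F=\zeta(A_S\cap D)$ by Lemmas~\ref{commutative} and \ref{face}, so $f$ determines $\varphi$.

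(2) Clearly $T$ is a subgroup. It is normal because $S$ and $f$ are invariant under conjugation by $H$. Let $p$ be a loop with labels $g_1,\dots,g_n\in S$, put $v=g_1+\dots+g_n$, and let $g\in S$. By Lemma~\ref{slide}(2),
$$z_g*[p]=\zeta\bigl(t_{-v+g}\,t_g^{m-1}\,t_{g_1}\cdots t_{g_n}\bigr),$$
since the two sides are represented by loops whose labels differ only in the first position. The left-hand side lies in $F$, so $-v+g\in S$ by Lemma~\ref{face}. Thus $-v+S=S$. Applying $\varphi$ and using (1), we obtain
$$f(-v+g)-f(g)=\varphi([p])-f(g_1)-\dots-f(g_n).$$
The right-hand side does not depend on $g$, while the sum of the left-hand side over all $g\in S$ is zero. Hence both sides vanish, and $-v\in T$.
\end{proof}

\begin{prop}\label{upper}
The subgroup $H$ is admissible and $\rk F\leq k(H/N_H)$. The inequality is strict if $0\notin S$.
\end{prop}

\begin{proof}
First note that for every $b\in\gamma^{-1}(H)$ there is an $S$-path $p_b$ from $0$ to $b$ whose labels have sum $\gamma(b)$. Indeed, as $H$ is finite we can write $\gamma(b)=s_1+\dots+s_n$ with $n\geq1$ and $s_l\in S$. After $0$, take the vertices $(i(b),s_1+\dots+s_l,j(b))$ for $l=1,\dots,n$.

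Let $a\in\gamma^{-1}(H)$ and $e\in E$. Choose $s\in S$ and put $c=a\circ e+s$. Then $\partial(a,c)=s$ by Lemma~\ref{labels}. So $p_a$ followed by $(a,c)$ is an $S$-path $p$ from $0$ to $c$ with label sum $\gamma(a)+s$. Put $c'=(i(c),0,j(c))$. By Lemma~\ref{reverse} there are $S$-paths $q$ from $c$ to $0$ and $q'$ from $c'$ to $0$.

In the loop $p\,q\,p_{c'}q'$ replace the part $q\,p_{c'}$, which runs from $c$ to $c'$, by an equivalent horizontal path. This is possible by Lemma~\ref{slide}(2). By Lemma~\ref{face} the new labels again lie in $S$, and their sum is $-\gamma(c)$. Hence $\gamma(c)=\gamma(a\circ e)+s$ lies in $H$. So $H$ is admissible.

Now let $\varphi$, $f$ and $T$ be as in Lemma~\ref{period}, and let $v$ be the label sum of $q$. The loops $p\,q$ and $p_c\,q$ show that
$$\gamma(a)+s+v\in T\qquad\text{and}\qquad\gamma(a\circ e)+s+v\in T.$$
Thus $\gamma(a\circ e)-\gamma(a)\in T$, and so $N_H\subseteq T$. Consequently $S$ is the inverse image of a union of conjugacy classes of $H/N_H$, and $f$ is induced by a function on the set of these classes. Since $\varphi\mapsto f$ is linear and injective, $\rk F$ is at most the number of these classes. If $0\notin S$ then the trivial class is not among them.
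\end{proof}

We can now prove the main result. The classical Krull dimension is denoted by $\clK$.

\begin{theorem}\label{main}
Let $B$ be any finite left semi-brace and $K$ any field. Then $KM(B)$ is a left and right Noetherian PI-algebra that is a finite module over its centre, and
$$\GK KM(B)=\clK KM(B)=d(B)=\max\{k(H/N_H)\mid H\text{ admissible}\}.$$
Furthermore, its Hilbert series is rational, and there is a rational number $c>0$ such that $|M(B)_n|=c\,n^{d(B)-1}+O(n^{d(B)-2})$.
\end{theorem}

\begin{proof}
Put $d=d(B)$. We use Theorem~\ref{centre} together with standard facts on finite extensions of affine commutative algebras (see \cite{KL,MR}). They show that $KM$ is Noetherian and PI, and that
$$\clK KM=\GK KM=\GK KC=\max_P\,\textup{trdeg}_K(KC/P),$$
where $P$ runs through the prime ideals of $KC$. By Lemma~\ref{lower}(3) this number is at least $d$.

Let $P$ be a prime ideal of $KC$. Then $F=C\setminus P$ is a face. The field of fractions of $KC/P$ is generated over $K$ by the image of $F$, and this image generates a multiplicative group of torsion-free rank at most $\rk F$. So, by Proposition~\ref{upper},
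$$\textup{trdeg}_K(KC/P)\leq\rk F\leq d,$$
where the case $F=\{1\}$ is trivial. This proves the dimension formula.

As $KM$ is a finite graded left $KC$-module, its Hilbert series is rational, and for large $n$ the number $|M_n|$ is a quasi-polynomial in $n$ of degree $d-1$. It remains to see that its leading coefficient is constant. The element $x=\zeta(t_0)\in C$ has length one and $x^m=z_0$. If $x\in P$ then $z_0\notin F$, and so $\rk F\leq d-1$ by Proposition~\ref{upper}. Hence $KC/(x)$ has dimension at most $d-1$. The kernel and the cokernel of left multiplication by $x$ on $KM$ are finite graded modules over $KC/(x)$. Therefore $|M_{n+1}|-|M_n|=O(n^{d-2})$, as required.
\end{proof}

\begin{corollary}\label{bounds}
Let $B$ be a finite left semi-brace.
\begin{enumerate}
\item $\GK KM(B)\leq\GK KM(G)=\max_{H\leq G}k(H)$. Equality holds if and only if the maximum is attained at an admissible subgroup $H$ with $N_H=0$.
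\item $\GK KM(B)=|G|$ if and only if $r_B$ is a solution and $(G,+)$ is abelian. Otherwise $\GK KM(B)\leq\frac58|G|$.
\item If $r_B$ is not a solution then $\GK KM(B)\leq\frac12|G|$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem~\ref{main} to both $B$ and $G$, and note that $k(H/N)<k(H)$ if $N\neq0$. For (2) and (3), note that $|H/N_H|\leq\frac12|G|$ unless $H=G$ and $N_G=0$, and that $k(G)\leq\frac58|G|$ for non-abelian $G$ by \cite{Gus}.
\end{proof}

Let $\mathcal{G}(B)$ be the structure group, that is, the group with the same presentation as $M(B)$. Let $z\in C$ be the product of all $z_g$ with $g\in G$.

\begin{corollary}\label{group}
The element $z$ is central in $M$, and $\mathcal{G}(B)$ is the localization of $M$ at $z$. This group has a finitely generated abelian normal subgroup of index $|B|$ and of rank $k(G/N_G)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{normal}, $z$ is central. By Lemma~\ref{divide}(2), $z\in M*x$ for each $x\in B$. So the localization is a group, and hence it is $\mathcal{G}(B)$. The kernel of the induced epimorphism onto $(B,\circ)$ is the localization of $C$ at $z$, a finitely generated abelian group of rank $\rk C$. Proposition~\ref{upper} gives $\rk C\leq k(G/N_G)$. Conversely, by Lemma~\ref{lower}(2), counting the labels of a loop in a given class of $G/N_G$ defines a homomorphism $C\longrightarrow\mathbb{Q}$. Evaluation at the $z_g$ shows that these homomorphisms are linearly independent.
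\end{proof}

The bound $\frac58|G|$ is attained by the dihedral group of order $8$, with $+$ and $\circ$ both equal to the group operation. The next example shows that the bound $\frac12|G|$ is attained as well. It also shows that neither the subgroups $H$ nor the subgroups $N_H$ can be left out of the formula, even for abelian $G$.

\begin{example}\label{drop}
Let $V$ be a finite abelian group and $L$ a subgroup of $\textup{Aut}(V)$. On $B=V\times L$ define
$$(v,\alpha)\circ(w,\beta)=(v+\alpha(w),\alpha\beta),\qquad(v,\alpha)+(w,\beta)=(v+\alpha\beta^{-1}(w),\alpha).$$
Then $B$ is a left semi-brace with $G=V$, so that $\GK KM(G)=|V|$, whereas
$$\GK KM(B)=\max\{\,|H/[H,L]|\ \mid H\text{ an $L$-invariant subgroup of }V\}.$$
If $|V|$ is odd and $L=\{\pm1\}$, this dimension is $1$. If $V=\mathbb{F}_2^3$ and $L$ is the pointwise stabilizer of a plane $W$, it is $4=\frac12|G|$, while $k(G/N_G)=2$.
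\end{example}

\begin{proof}
Identify $V$ with $V\times\{1\}$ and put $\gamma(v,\alpha)=\alpha^{-1}(v)$. Then $a+b=a\circ\gamma(b)$, and $\gamma(a\circ g)=\gamma(a)\circ g$ for $g\in V$. It follows that $+$ is associative and that $\lambda_a(c)=\gamma(c)$. Both sides of the semi-brace identity therefore equal $a\circ b\circ\gamma(c)$. Furthermore, $0+b+0=\gamma(b)$ and $E=\{0\}\times L$. Since $\gamma(a\circ(0,\beta))=\beta^{-1}(\gamma(a))$, the admissible subgroups are the $L$-invariant ones, and $N_H=[H,L]$. In the first special case $[H,L]=H$ for all $H$. In the second, $[V,L]=W$ and $[W,L]=0$.
\end{proof}

\section{Solutions of the Yang-Baxter equation and prime structure algebras}

If $r_B$ is a solution, then the equality of dimensions in \cite[Theorem 5.8]{JVA} can be refined to an identity in every degree. The group $(B,\circ)$ acts on $A$ by $a\cdot t_g=t_{a\cdot g}$, so we can form the semidirect product $A\rtimes B$. For skew left braces the next result goes back to \cite{LV,JKVA}.

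\begin{theorem}\label{embedding}
Suppose $r_B$ is a solution. Then $x\mapsto(t_{\gamma(x)},x)$, for $x\in B$, extends to an isomorphism
$$\Phi:M(B)\longrightarrow\{(1,0)\}\cup\{(w,a)\in A\rtimes B\mid w\neq1,\ \sigma(w)=\gamma(a)\}.$$
In particular, $|M(B)_n|=|E|\,|M(G)_n|$ for all $n\geq1$.
\end{theorem}

\begin{proof}
As $N_G=0$, Lemma~\ref{lower}(1) gives $\partial(a,b)=-\gamma(a)+\gamma(b)$ for all $a,b\in B$. Hence every move acts on the labels by \eqref{hurwitz}. So, for a path $p$ from $0$ to $a$ with labels $g_1,\dots,g_n$, we may put $\Phi([p])=(t_{g_1}\cdots t_{g_n},a)$. By Lemma~\ref{labels}(1), $\Phi$ is a homomorphism. For $n\geq1$ such a path exists if and only if $g_1+\dots+g_n=\gamma(a)$, so the image is as stated.

Let $p$ and $q$ start at $0$, with $\Phi([p])=\Phi([q])$. The map \eqref{hurwitz} is a permutation of the finite set $G\times G$, so its inverse is one of its powers. We can therefore apply moves to $p$ until it has the same labels as $q$. Corresponding vertices then have the same second coordinate, and Lemma~\ref{slide}(1) allows us to replace the inner vertices of $p$ by those of $q$, one at a time. Thus $\Phi$ is injective.

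Hence, for $n\geq1$, $|M(B)_n|$ is $|E|$ times the number of elements of length $n$ in $A$. Applying this also to $G$ gives the last claim.
\end{proof}

\begin{prop}\label{cancellative}
For a finite left semi-brace $B$ the following conditions are equivalent.
\begin{enumerate}
\item $M(B)$ is cancellative.
\item $r_B$ is a solution and $(G,+)$ is abelian.
\item $\GK KM(B)=|G|$.
\end{enumerate}
\end{prop}

\begin{proof}
Conditions (2) and (3) are equivalent by Corollary~\ref{bounds}. If (2) holds then $A$ is a free abelian monoid, and (1) follows from Theorem~\ref{embedding}.

Assume (1). Let $p$ be a loop with labels $g_1,\dots,g_n$ and label sum $v$. Using Lemma~\ref{slide}(2) twice, we get
$$\zeta(t_vt_{-v})*[p]=\zeta(t_0)*\zeta(t_{-v}t_{g_1}\cdots t_{g_n})=\zeta(t_0)*\zeta(t_0)*[p].$$
So the loops $(0,v,0)$ and $(0,0,0)$ are equivalent. The move on a loop $(0,b,0)$ replaces $b$ by $\partial(b,0)\in G$, and hence replaces the second label by its negative. Therefore $v=0$. Applied to the loops $(0,b,0)$ and $(0,a,b,0)$, this yields $\partial(a,b)=-\gamma(a)+\gamma(b)$. Taking $b\in a\circ E$, we see from Proposition~\ref{solution} that $r_B$ is a solution.

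Let $g,h\in G$ and $g'=-h+g+h$. In $A$ we have $t_g^mt_h=t_ht_{g'}^m=t_{g'}^mt_h$. Hence $z_g*z_h=z_{g'}*z_h$, and so $z_g=z_{g'}$. Applying $\Phi$ gives $t_g^m=t_{g'}^m$. No defining relation of $A$ changes the word $t_g^m$, so $g=g'$.
\end{proof}

\begin{theorem}\label{prime}
Let $B$ be a finite left semi-brace. The algebra $KM(B)$ is prime if and only if $r_B$ is a solution, $(G,+)$ is abelian, and $0$ is the only element of $E$ that acts trivially on $G$. It is a domain if and only if $B$ is a left brace, that is, $(B,+)$ is an abelian group.
\end{theorem}

\begin{proof}
If $KM$ is prime then the central element $z$ is regular, so $M$ is cancellative by Corollary~\ref{group}. We may thus assume throughout that the conditions of Proposition~\ref{cancellative} hold. Then $KM$ is prime, respectively a domain, if and only if its central localization $K\mathcal{G}(B)$ is.

Write the group of fractions of $A$ additively, as $\mathbb{Z}^G$ with basis $t_g$. Since $\Phi(z)=(m\sum_gt_g,0)$, Theorem~\ref{embedding} gives
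$$\mathcal{G}(B)=\{(w,a)\in\mathbb{Z}^G\rtimes B\mid\sigma(w)=\gamma(a)\}.$$
By Connell's theorem \cite{Con}, a group algebra is prime if and only if the group has no non-trivial finite normal subgroup. Let $B_0$ be the kernel of the action of $(B,\circ)$ on $G$, and put $\Delta=\{(0,e)\mid e\in E\cap B_0\}$. This is the subgroup of all torsion elements of the normal subgroup $\mathcal{G}(B)\cap(\mathbb{Z}^G\times B_0)$. So $\Delta$ is normal in $\mathcal{G}(B)$.

Conversely, let $(w,a)$ belong to a finite normal subgroup. That subgroup centralizes the torsion-free normal subgroup $\mathcal{G}(B)\cap\mathbb{Z}^G$, which contains all $mt_g$. Hence $a\in B_0$, and so $(w,a)\in\Delta$. Thus $\Delta$ is the largest finite normal subgroup, and the first statement follows.

For every $e\in E$, the element $(0,e)\in\mathcal{G}(B)$ has finite order. So if $KM$ is a domain then $E=\{0\}$, and $B=G$ is a left brace. The converse holds by \cite{GIVdB}, because the solution of a left brace is involutive and non-degenerate.
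\end{proof}

We finish with the negative answer to the question from \cite{CJKVA} that was mentioned in the introduction. The smallest case of the example has six elements.

\begin{example}\label{primeexample}
Let $V$ be a finite abelian group and $L$ a non-trivial subgroup of $\textup{Aut}(V)$. On $X=V\times L$ the map
$$r\bigl((v,\alpha),(w,\beta)\bigr)=\bigl((\alpha(w),\alpha\beta),\,((\alpha\beta)^{-1}(v),1)\bigr)$$
is a left non-degenerate solution that is not bijective, and hence not involutive. Over every field its structure algebra is prime and is not a domain.
\end{example}

\begin{proof}
Let $B=V\times L$, with $\circ$ as in Example~\ref{drop} and with $(v,\alpha)+(w,\beta)=(v+w,\beta)$. Then $\lambda_{(v,\alpha)}(w,\beta)=(\alpha(w),\alpha\beta)$. From this it is immediate that $B$ is a left semi-brace with $r_B=r$, and that all maps $\lambda_a$ are bijective. As $L\neq1$, the map $r$ is not surjective. We have $G=V$, $\gamma(v,\alpha)=v$ and $E=\{0\}\times L$. So $\gamma(a\circ e)=\gamma(a)$ for $e\in E$, and $r$ is a solution by Proposition~\ref{solution}. Finally, $(0,\alpha)$ acts on $G$ as $\alpha$, and Theorem~\ref{prime} applies.
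\end{proof}

\end{document}
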